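# A short proof of the exact sequence for knotted tori, and a splitting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of M. Skopenkov's exact sequence relating knotted tori, links and framed knots, and of his finiteness criterion, in the full original range of dimensions. The idea is that a knotted torus $S^p\times S^q\to S^m$ has a canonical normal vector field along $\mathrm{pt}\times S^q$, analogous to the Seifert framing of a classical knot. This field splits the group of knotted tori as a direct sum, which also proves a conjecture of A. Skopenkov.

## 1. Results

We work in the smooth category. By the usual approximation theorems, $C^1$ and $C^\infty$ give the same isotopy classes. Let $E^m(N)$ be the set of isotopy classes of embeddings $N\to S^m$. Throughout,
$$m\ge 2p+q+3,\qquad n=p+q,\qquad k=m-q,\qquad l=m-n-1\ge p+2 .$$

In these dimensions the knots $E^m(S^n)$, the framed knots $E^m(D^j\times S^q)$ and the links $E^m(S^n\sqcup S^q)$ form finitely generated abelian groups under connected sum [H1, H2, CFS]. Let $E_0^m(S^n\sqcup S^q)$ be the subgroup of links with $S^q$ unknotted, and $E_U^m(S^n\sqcup S^q)$ the subgroup with both components unknotted. The *linking coefficient* $\mathrm{lk}\in\pi_q(S^l)$ is the class of $S^q$ in the complement of $S^n$. Knotted tori are added by parametric connected sum.

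The following are the main results of [MS] (Theorems 1.6 and 1.4 there).

**Theorem A.** *There is an exact sequence of finitely generated abelian groups, in which $i$ is restriction:*
$$\cdots\to E_0^m(S^{n}\sqcup S^q)\xrightarrow{\sigma}E^m(S^p\times S^q)\xrightarrow{i}E^m(D^p\times S^q)\xrightarrow{\partial}E_0^{m-1}(S^{n-1}\sqcup S^{q-1})\to\cdots$$

**Theorem B.** *Suppose also that $m<p+3q/2+2$. Then $E^m(S^p\times S^q)$ is infinite if and only if $4\mid q+1$, or $4\mid p+q+1$, or some $(x,y)\in FCS(m-p-q,m-q)$ satisfies*
$$(m-p-q-2)x+(m-q-2)y=m-3.$$

The sets $FCS$ are recalled in §7. We obtain both theorems from a splitting.

**Theorem C.** *There is an isomorphism*
$$E^m(S^p\times S^q)\cong E^m(D^{p+1}\times S^q)\oplus\ker\big(\mathrm{lk}\colon E_U^m(S^n\sqcup S^q)\to\pi_q(S^l)\big)\oplus E^m(S^n).$$

### Previous work

Theorem B for $m>p+4q/3+2$ is due to Cencelj, Repovš and M. Skopenkov [CRS].

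The proof of Theorem A in [MS] starts from the standardization lemma, group structure theorem and triviality criterion of A. Skopenkov [AS1]. It extends embeddings over a punctured torus, proves a second standardization lemma for these extensions, and checks six inclusions geometrically, several of them by embedded surgery. A simplification of the boundary map is indicated in [AS1]. A simpler proof was announced in the talk [AS2], of which I know only the abstract. A general rational approach to embeddings, based on embedding calculus and operad formality, is given in [FTW].

Theorem C is Conjecture 1.3 of [AS1] and Open Problem 3 of [MS]. In [AS1] it is deduced from Theorem A up to an extension problem. It was known for $p=0$, for $p\ge q$, for $2m\ge 2p+3q+4$, and in two further cases [AS1]. A natural inductive approach is ruled out in [AS3]. To my knowledge the general case was open.

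### What is new

We reverse the order and prove the splitting first, using one canonical vector field (§5). Theorem A is then the sequence for adding a vector to a framing, with an identity map added as a direct summand.

The proof needs no punctured tori, no embedded surgery and no concordances of tori. Inverses of knotted tori come out of the splitting. No result of [MS] or [AS1] is used. The maps $\sigma$ and $\partial$ are constructed afresh, and we do not need to compare them with those of [MS].

Lemma 1 is a version of the standardization lemma of [AS1]. The inversion in Lemma 2 follows the viewpoint of [B, §2], and Lemma 3 is a variant of [H1, Corollary 5.9]. That a meridian carries the homotopy type of a knot complement is a basic idea of [L, H1].

## 2. Notation and standard tools

If $q\le1$, then $m\ge 2n+2$ and the Stiefel manifold $V_{k,p+1}$ is simply connected. So by general position all the sets of embeddings above are single points. We therefore assume $q\ge2$.

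Write $\mathbb R^m=\mathbb R^k\times\mathbb R^q$ and $S^k=\mathbb R^k\cup\infty$. In $\mathbb R^{p+1}\subset\mathbb R^k$ take

- the unit ball $B$ and its boundary sphere $S$;
- the point $b=e_{p+1}$ and the closed hemisphere $D\subset S$ centred at $b$;
- the set $Y=\mathbb R^p\sqcup\{b\}$.

Let $X$ be one of these sets or a point. A *long embedding* is an embedding $X\times\mathbb R^q\to\mathbb R^m$ equal to the inclusion outside a compact set. Compact families are required to have a common such set. Let $\mathcal L(X)$ be the space of long embeddings, and $\mathcal L(X,A)$ the subspace of those equal to the inclusion on $A\times\mathbb R^q$. Write $L(X)$ and $L(X,A)$ for their sets of path components.

Every long embedding is *supported over* some box $Q\subset\mathbb R^q$: it maps $X\times\operatorname{Int}Q$ into $\mathbb R^k\times\operatorname{Int}Q$ and is the inclusion elsewhere. To add two long embeddings, translate them until their boxes have disjoint interiors, and use each over its own box. Since $q\ge2$, this makes $L(X)$ and $L(X,A)$ commutative monoids. Restriction maps are homomorphisms.

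Besides general position and basic homotopy theory, we use three classical facts.

**(I) Isotopy extension** [P, C]. Isotopies extend to ambient isotopies, also with parameters. Thus restricting embeddings to a compact submanifold is a Serre fibration. The same holds, with compact supports, for long embeddings.

**(II) Tubular neighbourhoods** [C]. The space of embeddings of $M\times D^j$ is weakly equivalent to the space of embeddings of $M\times\mathrm{pt}$ with a normal $j$-frame field: shrink the disc to the point and linearize. The same holds for long embeddings.

**(III) Concordance implies isotopy for discs** ([Hu]; in this form, [B, Propositions 3.1 and 3.2]). For $k\ge3$, every long knot $\mathbb R^{q+1}\to\mathbb R^{k+q+1}$ is isotopic to the *trace* $(y,t)\mapsto(g_t(y),t)$ of a based loop of long knots $g_t\colon\mathbb R^q\to\mathbb R^{k+q}$.

## 3. Passing to long embeddings

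For $a+c=m$, identify $\mathbb R^a\times S^c$ with $S^m\setminus S^{a-1}$ by $(x,y)\mapsto(x,y)/\sqrt{1+|x|^2}$. Write $S^c=\mathbb R^c\cup *$. The closure $\Delta$ of $\mathbb R^a\times *$ is an $a$-dimensional hemisphere, and $S^m\setminus\Delta=\mathbb R^a\times\mathbb R^c=\mathbb R^m$. We use this in two ways.

- For $X=b,D,S,B$, take $(a,c)=(k,q)$. Put $N=X\times S^q$ and $H=B$.
- For $X=Y$, regroup $\mathbb R^m=\mathbb R^{k-p}\times\mathbb R^n$ and take $(a,c)=(k-p,n)$. Put $N=0\times S^n\sqcup b\times S^q$, and let $H$ be the segment $[0,b]$.

In both cases $N\subset H\times S^c$ is the closure of $X\times\mathbb R^q$. Every long embedding extends by the identity to an embedding $N\to S^m$, its *closure*.

**Lemma 1.** *Closure is a bijection $L(X)\to E^m(N)$.*

*Proof.* Let $U\subset S^c$ be a small round disc about $*$. Put $N_U=N\cap(\mathbb R^a\times U)$, and let $N'$ be the closure of $N\setminus N_U$. Suppose we are given an embedding of $N$, or an isotopy between two closures. In the second case choose $U$ so that both closures are standard on $N_U$. We make the embedding or isotopy long in three steps.

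*Step 1: make it standard on $N_U$.* By (I) this is possible, keeping the ends of the isotopy fixed, provided the space of embeddings $N_U\to S^m$ is 1-connected. We check this using (II).

If $N_U$ consists of one or two discs, the space is equivalent to a bundle over the configuration space of one or two ordered points of $S^m$. The fibre is a product of Stiefel manifolds $V_{m,d}$ with $d\le m-2$. Base and fibre are 1-connected.

If $N_U=S\times U$, we get the space of embeddings $S^p\to S^m$ with a normal $q$-frame field. The embeddings form a 1-connected space by general position, since $m\ge2p+3$. The frame fields on a given embedding form a 1-connected space, since $V_{m-p,q}$ is $l$-connected and $l\ge p+2$.

*Step 2: make the image of $N'$ miss $H\times *$.* For $X=B$ this is automatic. Otherwise it holds after a small perturbation relative to $N_U$ and to the ends, because $\dim N+1+\dim H<m$.

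*Step 3: make the image of $N'$ miss $\Delta$.* Take the gradient of the height function on $S^m$ with maximum at $(0,*)$. Multiply it by a smooth nonnegative function whose zero set is $H\times S^c$. The resulting flow $\varphi_s$, $s\ge0$, fixes $N$ and moves $\Delta$ radially into itself. Since $H$ is convex and contains $0$, the set $\varphi_s(\Delta)$ lies in any given neighbourhood of $H\times *$ for large $s$. Composing with $\varphi_s^{-1}$ therefore makes our embedding or isotopy long.

This proves surjectivity. If $f$ is one of the two given closures, then $\varphi_s^{-1}f$ is long for all $s\ge0$, so its long isotopy class has not changed. This proves injectivity. ∎

After closure, our sum glues two embeddings that are knotted over disjoint discs of $S^c$. This is the usual connected sum: framed for $D$ and $B$, parametric for $S$, and componentwise for $Y$. Put
$$T=L(S)=E^m(S^p\times S^q),\qquad F=L(D)=E^m(D^p\times S^q),$$
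$$P=L(B)=E^m(D^{p+1}\times S^q),\qquad E=L(S,D).$$
Thus $F$ and $P$ are groups. We add a subscript $q$ when $q$ varies with $p$ and $k$ fixed.

**Lemma 2.** $E\cong E_0^m(S^n\sqcup S^q)$.

*Proof.* The inversion $J(x)=b+2(x-b)/|x-b|^2$ of $S^k$ exchanges $b$ and $\infty$. It takes $S\setminus b$ to $\mathbb R^p$, and $D\setminus b$ to $\{x\in\mathbb R^p:|x|\ge1\}$. An element of $\mathcal L(S,D)$ misses $\infty\times\mathbb R^q$, which we regard as a second component. Conjugation by $J\times\mathrm{id}$ then identifies $\mathcal L(S,D)$ with the subspace of $\mathcal L(Y,b)$ in which the first component is standard for $|x|\ge1$.

Conjugation by contractions of the factor $\mathbb R^p$ preserves this subspace and moves any compact family into it. Hence $E\cong L(Y,b)$ as monoids.

Now consider the fibration $\mathcal L(Y,b)\to\mathcal L(Y)\to\mathcal L(b)$. By Lemma 1, the image of $L(Y,b)\to L(Y)$ is the group $E_0^m(S^n\sqcup S^q)$. Any based loop in $\mathcal L(b)$ can be shrunk, by conjugating with homotheties centred at $(b,0)$, until it misses $\mathbb R^p\times\mathbb R^q$. It then lifts to a loop in $\mathcal L(Y)$. So $L(Y,b)\to L(Y)$ has trivial kernel. A monoid homomorphism onto a group with trivial kernel is an isomorphism. ∎

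## 4. Adding one vector to a framing

A *field* on $g\in\mathcal L(D)$ is a unit vector field along $g(b\times\mathbb R^q)$ that is normal to $g(D\times\mathbb R^q)$ and equals the constant vector $b$ outside a compact set. It is a section of an oriented $S^l$-bundle over $\mathbb R^q$. A field on $f\in\mathcal L(S)$ means a field on its restriction $f|_D$ to $D\times\mathbb R^q$.

Every $G\in\mathcal L(B)$ gives an *outward field* on $G|_D$, namely the outward unit normal of $G(S\times\mathbb R^q)$ in $G(B\times\mathbb R^q)$. This defines a map
$$\mathcal L(B)\to\{(g,v): g\in\mathcal L(D),\ v\text{ is a field on }g\}$$
of fibrations over $\mathcal L(D)$. It is a weak equivalence, because by (II) both sides are equivalent to the space of $(p+1)$-framed long knots. Hence $P$ is the set of deformation classes of pairs $(g,v)$. Comparing the fibres over the inclusion gives
$$L(B,D)=\pi_q(S^l).$$

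Let $\tau\colon L(B,D)\to P$ and $\nu\colon P\to F$ be the natural maps. Let $o(g)\in\pi_{q-1}(S^l)$ be the obstruction to the existence of a field on $g$. It is the class of the constant field on the boundary of a large box, read in an oriented trivialization of the bundle over the box. Obstructions over adjacent boxes add, so $o$ is a homomorphism.

**Lemma 3.** *The following sequence is exact:*
$$F_{q+1}\xrightarrow{o}\pi_q(S^l)\xrightarrow{\tau}P_q\xrightarrow{\nu}F_q\xrightarrow{o}\pi_{q-1}(S^l).$$

*Proof.* Exactness at $F_q$ is the definition of $o$. The fibration gives exactness at $P_q$. It also shows that $\ker\tau$ is the image of the connecting map $\delta\colon\pi_1\mathcal L(D)\to\pi_q(S^l)$.

Lift a loop $\gamma=(g_t)$ to a path $(g_t,v_t)$ starting with the constant field. The $v_t$ form a nonvanishing section of the normal bundle of the trace of $\gamma$ along its core. On the boundary of a large box this section is constant, except on the final face, where it represents $\delta\gamma$. Since it extends over the box, $o(\operatorname{trace}\gamma)=\pm\delta\gamma$.

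Finally, every element of $F_{q+1}$ is a trace. Indeed, its core is isotopic to a trace by (III), and a normal framing of a trace is the same as a loop of normal framings of its levels. So $\operatorname{im}o=\operatorname{im}\delta$. ∎

## 5. The Seifert field

For $f\in\mathcal L(X)$ put
$$C_f=(S^k\times\mathbb R^q)\setminus f(X\times\mathbb R^q).$$
Note that $C_f$ contains $\infty\times\mathbb R^q$.

Let $v$ be a field on $f\in\mathcal L(S)$. Choose a box $Q$ supporting both, and a small $\varepsilon>0$. Take the boundary of the $(q+1)$-dimensional box
$$\{tb:1+\varepsilon\le t\le\infty\}\times Q,$$
and replace its face $t=1+\varepsilon$ by the push-off $y\mapsto f(b,y)+\varepsilon v(y)$. The result is a map
$$Z(f,v)\colon S^q\to C_f,$$
whose homotopy class does not depend on $Q$ or $\varepsilon$. Call $v$ a **Seifert field** if $Z(f,v)$ is null-homotopic.

**Lemma 4.**

1. *Every $f\in\mathcal L(S)$ has a Seifert field $v_f$, unique up to homotopy.*
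2. *Being Seifert is preserved by deformations and by sums of pairs $(f,v)$.*
3. *For $G\in\mathcal L(B)$, the outward field is a Seifert field on $G|_S$.*
4. *For $f\in\mathcal L(S,D)$, the constant field is Seifert if and only if the link given by Lemma 2 has $\mathrm{lk}=0$.*

*Proof.* Let $X=S$ or $X=\{0\}$, let $f\in\mathcal L(X)$, and take $y$ outside a supporting box. We claim that
$$(S^k\setminus X)\times y\hookrightarrow C_f\quad\text{is a homotopy equivalence.}\tag{$*$}$$
The sphere $S^k\times y$ meets the image of $f$ transversely in $X\times y$, which is a deformation retract of that image. By the Thom isomorphism, the inclusion
$$(S^k,S^k\setminus X)\times y\to(S^k\times\mathbb R^q,C_f)$$
is a homology isomorphism. By the five lemma, so is the inclusion in $(*)$. Both spaces in $(*)$ are simply connected, since the codimension is at least 3. Whitehead's theorem gives the claim.

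(1) Let $W\cong S^l\times\mathbb R^q$ be the bundle whose sections are the fields. The push-off map $W\to C_f$ takes a distant fibre to a meridian of $S\subset S^k$. By $(*)$ it is a homotopy equivalence.

Fix a box $Q$ supporting $f$. Since $\mathbb R^q$ is contractible, homotopy classes of fields supported in $Q$ are the same as classes rel $\partial Q$ of maps $Q\to W$ extending the constant field on $\partial Q$. Push-off matches these bijectively with classes rel $\partial Q$ of maps $Q\to C_f$ extending $y\mapsto((1+\varepsilon)b,y)$. Exactly one such class completes the remaining faces of $Z$ to a null-homotopic sphere. Since $Q$ can be arbitrarily large, (1) follows.

(2) Given a deformation $(f_t,v_t)$, write $f_t=h_tf_0$ for a compactly supported ambient isotopy $h_t$. Then $h_t^{-1}Z(f_t,v_t)$ is a homotopy in $C_{f_0}$.

Given two Seifert pairs, choose congruent supporting boxes so large that the null-homotopies lie over them, and put the boxes side by side. The sphere $Z$ of the sum is the sum of the two spheres, since the common wall cancels. Both null-homotopies miss the summed embedding.

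(3) Shrinking $B$ to its centre and using (I) shows that $C_G$ is weakly equivalent to the complement of the core $G(0\times\mathbb R^q)$ in $S^k\times\mathbb R^q$. By $(*)$ that complement is equivalent to $S^k\setminus0$, which is contractible. For the outward field, $Z$ lies in $C_G\subset C_{G|_S}$, so it is null-homotopic.

(4) For the constant field, $J\times\mathrm{id}$ takes $Z$ to the boundary of the box
$$R=\{tb:1\le t\le1+2/\varepsilon\}\times Q.$$
The second component $b\times S^q$ of the closed link bounds a disc in $S^m$, namely the closure of $\{tb:t\ge1\}\times S^q$. This disc contains $R$ and meets the first component only in the interior of $R$. So $b\times S^q$ is homotopic to $\partial R$ in the complement of the first component.

That complement is $\mathbb R^m$ minus the first long component, together with $\Delta\setminus(0,*)$. The space $\mathbb R^m$ minus the first long component is $(J\times\mathrm{id})(C_f)$. Its inclusion into the closed complement is a homotopy equivalence, because a meridian $S^l$ is a homotopy equivalence into both. This proves (4). ∎

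## 6. Proofs of Theorems C and A

Restrictions and inclusions give a commutative diagram of monoids:
$$\begin{array}{ccccc}
\pi_q(S^l)=L(B,D)&\xrightarrow{\ \tau\ }&P=L(B)&\xrightarrow{\ \nu\ }&F\\[2pt]
\downarrow{\scriptstyle\zeta}&&\downarrow{\scriptstyle r}&&\|\\[2pt]
E=L(S,D)&\xrightarrow{\ \sigma\ }&T=L(S)&\xrightarrow{\ i\ }&F
\end{array}$$
All entries except $T$ are already known to be groups. Isotopy extension gives
$$\ker i=\operatorname{im}\sigma,\qquad\ker\sigma\subset\operatorname{im}\zeta.\tag{a}$$
For the second relation, suppose $\sigma[f]=0$. Then $f$ is the restriction of a compactly supported diffeomorphism $h$ of $\mathbb R^m$. The restriction of $h$ to $B\times\mathbb R^q$ lies in $\mathcal L(B,D)$ and extends $f$.

By Lemma 4(1,2), the Seifert field defines homomorphisms
$$\rho\colon T\to P,\quad[f]\mapsto[f|_D,v_f],\qquad\qquad\lambda\colon E\to\pi_q(S^l),\quad[f]\mapsto[v_f].$$
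They satisfy
$$\nu\rho=i,\qquad\rho\sigma=\tau\lambda,\qquad\rho r=\mathrm{id},\qquad\lambda\zeta=\mathrm{id}.\tag{b}$$
The first two identities hold by definition, and the last two are Lemma 4(3). Put $K=\ker\lambda$. Then $E=\operatorname{im}\zeta\oplus K$.

**Claim.** *The map $r+\sigma\colon P\oplus K\to T$ is an isomorphism.*

*Surjectivity.* Let $t\in T$. By (b), $i(t+r(-\rho t))=0$. By (a), $t\in r(P)+\sigma(E)$. Since $E=\operatorname{im}\zeta\oplus K$ and $\sigma\zeta=r\tau$, we get $t\in r(P)+\sigma(K)$. In particular, $T$ is a finitely generated abelian group.

*Injectivity.* Suppose $ru+\sigma e=0$ with $u\in P$ and $e\in K$. Applying $\rho$ gives $u=0$. Then (a) gives $e\in K\cap\operatorname{im}\zeta=0$. ∎

**Proof of Theorem C.** By Lemma 4(4), $K$ is the kernel of $\mathrm{lk}$ on $E$. By [H2, Theorem 2.4],
$$E\cong E^m_U(S^n\sqcup S^q)\oplus E^m(S^n).\tag{c}$$
The second summand consists of split links, on which $\mathrm{lk}$ vanishes. Now apply the Claim. ∎

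**Proof of Theorem A.** Put $\partial=\zeta o$. Under the isomorphisms $E\cong\pi_q(S^l)\oplus K$ and $T\cong P\oplus K$, the sequence of Theorem A becomes
$$\cdots\to F_{q+1}\xrightarrow{(o,0)}\pi_q(S^l)\oplus K_q\xrightarrow{\tau\oplus\mathrm{id}}P_q\oplus K_q\xrightarrow{\nu+0}F_q\xrightarrow{(o,0)}\pi_{q-1}(S^l)\oplus K_{q-1}\to\cdots$$
For $q=2$, the last displayed term and all later terms are zero. The sequence is exact by Lemma 3. ∎

## 7. Proof of Theorem B

As in [MS], we use the known finiteness criteria for knots, framed knots and links in codimension at least 3.

- **Knots** [H1, Corollary 6.7]. $E^m(S^n)$ is infinite if and only if $4\mid n+1$ and $m<3n/2+2$.
- **Framed knots** [CFS, Corollary 1.14]. For $1\le j\le m-q$, the group $E^m(D^j\times S^q)$ is infinite if and only if one of the following holds: $4\mid q+1$ and $m<j+3q/2+1$; or $q$ is odd and $m=2q+1$; or $q$ is even and $m=j+2q$.
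- **Links** [CFS, Theorem 1.5]. $E_U^m(S^n\sqcup S^q)$ is infinite if and only if $(m-n-2)x+(m-q-2)y=m-3$ for some $(x,y)\in FCS(m-n,m-q)$.

Here $FCS(i,j)$ consists of $(1,1)$, all integer pairs with $x,y\ge4$, and the following pairs of positive integers.

| Parity | $x=2$ | $x=3$ | $y=2$ | $y=3$ |
|---|---|---|---|---|
| $i,j$ even | $y$ even | $y=3$ or $y\ge5$ | $x$ even | $x\ge5$ |
| $i$ odd, $j$ even | $y$ odd | $y\ge2$ | $x\equiv0,3 \pmod 4$ | $x\ge5$ |
| $i,j$ odd | $y\equiv1,2\pmod 4$ | $y\ge3$ | $x\equiv1,2\pmod 4$ | $x\ge3$ |

For $i$ even and $j$ odd, exchange $x$ and $y$ in $FCS(j,i)$.

*Proof of Theorem B.* The inequalities $2p+q+3\le m<p+3q/2+2$ give $p<q/2-1$. Hence $m\le2q$ and $l<q$. The criterion for framed knots with $j=p+1$ now says that $P$ is infinite if and only if $4\mid q+1$. In that case $T\cong P\oplus K$ is infinite.

Suppose $4\nmid q+1$. Then $P$ is finite. So is $E/K\cong\pi_q(S^l)$ by Serre's theorem, since $q\ne l$ and $q\not\equiv3\pmod4$. Thus $T$ is infinite if and only if $E$ is. By (c), this happens if and only if $E^m(S^n)$ or $E_U^m(S^n\sqcup S^q)$ is infinite. Since $m<3n/2+2$, the first alternative is equivalent to $4\mid p+q+1$. The second is the stated condition on $FCS$. ∎
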